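\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\fn}{\mathsf{fn}}
\newcommand{\bn}{\mathsf{bn}}
\newcommand{\nm}{\mathsf{n}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\fp}{\mathsf{fp}}
\newcommand{\tr}[1]{\xrightarrow{\,#1\,}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cfg}[2]{\langle #1,\,#2\rangle}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\sep}{\mathrel{\#}}
\newcommand{\simc}{\sim^{\mathsf c}}

\title{Unique Decomposition Despite Extrusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

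\begin{document}
\maketitle

\begin{abstract}
We prove that, modulo strong bisimilarity, every normed process of the $\pi$-calculus is a parallel composition of indecomposable processes in exactly one way. Lee and Luttik proved this for finite processes and left the normed case open, after observing that scope extrusion destroys the additivity of the norm.

We first give an abstract test for unique decomposition, for structures in which only elements with disjoint sets of names can be composed. We then equip the $\pi$-calculus with a new norm, under which a step that makes two components share a newly acquired name is never optimal. The optimal steps, together with name hiding, pass the test.

Two counter-examples delimit the result. Uniqueness fails if the components are themselves required to be normed. It also fails for strong full bisimilarity, already for finite processes, which answers a second question of Lee and Luttik.
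\end{abstract}

\section{Introduction}

A concurrent system is built by putting components in parallel, but it is observed only through its global behaviour. A basic question about any process calculus is how much of the parallel structure can be recovered from that behaviour. For calculi in the style of CCS the answer has been known for more than thirty years. For the $\pi$-calculus \cite{MPW92,SW01}, where components create channels and send them to each other, it is known only for processes whose executions have bounded length.

\paragraph{Unique Decomposition.}
Processes modulo strong bisimilarity $\sim$ form a commutative monoid under parallel composition, with unit $\nil$. A process $P\not\sim\nil$ is \emph{indecomposable} if $P\sim Q\mid R$ implies $Q\sim\nil$ or $R\sim\nil$. A process has a \emph{unique decomposition} if it is bisimilar to a finite parallel composition of indecomposable processes, and these are determined up to order and bisimilarity.

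Some hypothesis is needed, since ${!P}\sim P\mid{!P}$. The classical one is that the process be \emph{normed}, meaning that at least one of its executions terminates. Milner and Moller proved unique decomposition for finite processes \cite{MM93,Moller89}, and Christensen extended it to normed recursive processes \cite{Christensen93}.

\paragraph{Uses of Unique Decomposition.}
The property provides normal forms and cancellation laws. It is an ingredient of Moller's theorem that CCS is not finitely axiomatizable \cite{Moller90}, of Hirshfeld and Jerrum's decision procedure for normed PA \cite{HJ99}, and of Hirschkoff and Pous's congruence theorem for the finite choice-free $\pi$-calculus \cite{HP08}. It has also been used to compare notions of privacy in electronic voting \cite{DLL12}.

\paragraph{The Norm and Scope Extrusion.}
The classical proofs go by induction on the \emph{norm}, the length of a shortest terminating execution, and they rely on the norm of $P\mid Q$ being the sum of the norms of $P$ and $Q$. Dreier, Ene, Lafourcade, and Lakhnech followed this route for the applied $\pi$-calculus \cite{DELL16}. Lee and Luttik \cite{LL16} then showed that additivity is false when names are mobile. In their example
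\[
\nu z\,\bar a z \mid a(x).{!\bar x a} \;\tr{\tau}\; \nu z\,(\nil\mid{!\bar z a})
\]
the target has no transitions, so the source is normed. Its second component, however, has no terminating execution at all. For this reason Lee and Luttik restricted their theorem to finite processes, where the length of a \emph{longest} execution can replace the norm.

\paragraph{Contributions of this Paper.}
We settle the normed case for the full $\pi$-calculus, with choice, matching, restriction, and replication. Call a process \emph{subnormed} if it is a parallel component of a normed process.
\begin{enumerate}
\item Every subnormed process, and so every normed process, has a unique decomposition (Theorem~\ref{thm:main}). The subnormed processes form a free commutative monoid modulo~$\sim$.
\item The components of a normed process need not be normed, and this cannot be avoided: if only normed components are allowed, not even their number is determined (Proposition~\ref{prop:normedonly}).
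\item Modulo strong \emph{full} bisimilarity, the other case left open in \cite{LL16}, uniqueness fails even for finite processes (Proposition~\ref{prop:full}).
\end{enumerate}

\paragraph{Unique Decomposition, Abstractly.}
We consider elements that own finite sets of names, and that can be composed only when these sets are disjoint. Suppose there is a terminating reduction, which can always proceed until it reaches the unit, and such that a step of a compound element is the same thing as a step of one of its parts. We show that decompositions are then unique. The condition on compound elements mentions single steps only, and a step may acquire new names.

\paragraph{Unique Decomposition, Concretely.}
The work lies in finding such a reduction inside the $\pi$-calculus. We would like to discard the steps that entangle two components. We cannot do so by inspecting their derivations, because bisimilarity does not see derivations. Instead, we make these steps \emph{expensive}. An execution may stop as soon as its only remaining actions use channels acquired along the way, and receiving such a channel again costs more than receiving a fresh one. With suitable weights, every entangling step can be replaced by cheaper steps that keep the components apart. The optimal steps are therefore free of entanglement, and optimality is a behavioural notion.

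\paragraph{Related Work.}
The closest work is \cite{LL16}, whose theorem for strong bisimilarity is a special case of ours. Its proof also avoids scope extrusion between components, by selecting a fragment of the transition relation. That paper moreover discusses a repair proposed by the authors of \cite{DELL16}, in which the norm disregards executions with scope extrusion, and notes that in the presence of choice the modified notion is not preserved by bisimilarity. We keep the usual definition of normed process.

The method of comparing the reducts of a minimal counter-example is due to Milner \cite{MM93}. Luttik and van Oostrom \cite{LO05} turned it into a general theorem about \emph{decomposition orders} on partial commutative monoids. Our abstract test is a variant of theirs. We prove it directly because their compatibility axiom requires reduction to preserve composability, which fails when fresh names are acquired. Composition under a disjointness condition is familiar from nominal sets \cite{Pitts13} and separation logic \cite{COY07}. Giving $\tau$ twice the weight of a visible action is also standard (see \cite{LL16}). What is new, to our knowledge, is the norm of Sect.~\ref{sec:norm} and the reduction built on it.

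\section{Preliminaries}\label{sec:prelim}

We use the calculus of Sangiorgi and Walker \cite{SW01} with its early semantics, as in \cite{LL16}.

\paragraph{The Language.}
Letters $a,x,y,z,u$ range over an infinite set of \emph{names}. Processes, sums, and prefixes are given by
\[
P ::= M \;\big|\; (P\mid P) \;\big|\; \nu z\,P \;\big|\; {!P}
\qquad
M ::= \nil \;\big|\; \pi.P \;\big|\; M+M
\qquad
\pi ::= \bar x y \;\big|\; x(z) \;\big|\; \tau \;\big|\; [x{=}y]\pi .
\]
The name $z$ is bound in $\nu z\,P$ and in $x(z).P$, and processes are taken up to $\alpha$-conversion. We write $\fn(P)$ for the free names of $P$ and omit trailing occurrences of $\nil$.

\paragraph{Transitions.}
An \emph{action} $\alpha$ is $\tau$, an input $xy$, a free output $\bar xy$, or a bound output $\bar x(y)$. In the last three cases $x$ is the \emph{subject} and $y$ the \emph{object}. The set of names of $\alpha$ is $\nm(\alpha)$. We put $\bn(\bar x(y))=\{y\}$, and $\bn(\alpha)=\emptyset$ for the other actions. The rules are in Fig.~\ref{fig:lts}. Only the five named ones are inspected in the proof of the main theorem.

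\begin{figure}[t]
\small
\begin{gather*}
\bar xy.P\tr{\bar xy}P \qquad
x(z).P\tr{xy}P\{y/z\} \qquad
\tau.P\tr{\tau}P \qquad
\frac{\pi.P\tr{\alpha}P'}{[x{=}x]\pi.P\tr{\alpha}P'} \qquad
\frac{M\tr{\alpha}P'}{M+N\tr{\alpha}P'}
\\[6pt]
\textsc{Par}\ \frac{P\tr{\alpha}P'\quad \bn(\alpha)\cap\fn(Q)=\emptyset}{P\mid Q\tr{\alpha}P'\mid Q}
\qquad
\textsc{Comm}\ \frac{P\tr{\bar xy}P'\quad Q\tr{xy}Q'}{P\mid Q\tr{\tau}P'\mid Q'}
\\[6pt]
\textsc{Close}\ \frac{P\tr{\bar x(z)}P'\quad Q\tr{xz}Q'\quad z\notin\fn(Q)}{P\mid Q\tr{\tau}\nu z\,(P'\mid Q')}
\\[6pt]
\textsc{Res}\ \frac{P\tr{\alpha}P'\quad z\notin\nm(\alpha)}{\nu z\,P\tr{\alpha}\nu z\,P'}
\qquad
\textsc{Open}\ \frac{P\tr{\bar xz}P'\quad z\neq x}{\nu z\,P\tr{\bar x(z)}P'}
\\[6pt]
\frac{P\tr{\alpha}P'}{{!P}\tr{\alpha}P'\mid{!P}}
\qquad
\frac{P\tr{\bar xy}P'\quad P\tr{xy}P''}{{!P}\tr{\tau}(P'\mid P'')\mid{!P}}
\qquad
\frac{P\tr{\bar x(z)}P'\quad P\tr{xz}P''\quad z\notin\fn(P)}{{!P}\tr{\tau}\nu z\,(P'\mid P'')\mid{!P}}
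\end{gather*}
\caption{Early transitions. The symmetric rules for $+$ and $\mid$ are omitted.}\label{fig:lts}
\end{figure}

A process is \emph{dead} if it has no transition. It is \emph{normed} if some finite sequence of transitions leads from it to a dead process. A process $P$ is \emph{subnormed} if $P\mid Q$ is normed for some $Q$.

\paragraph{Bisimilarity.}
A \emph{bisimulation} is a symmetric relation $\mathcal R$ such that $P\mathrel{\mathcal R}Q$ and $P\tr{\alpha}P'$ with $\bn(\alpha)\cap\fn(Q)=\emptyset$ imply $Q\tr{\alpha}Q'$ for some $Q'$ with $P'\mathrel{\mathcal R}Q'$. \emph{Strong bisimilarity} $\sim$ is the largest bisimulation. The next two properties are standard \cite[Sect.~1.4 and~2.2]{SW01}.

\begin{property}[Transitions]\label{p:trans}
Let $P\tr{\alpha}P'$.
\begin{enumerate}
\item $P\theta\tr{\alpha\theta}P'\theta$ for every permutation $\theta$ of names.
\item $\fn(P')\subseteq\fn(P)\cup\nm(\alpha)$. The subject of $\alpha$, if any, is in $\fn(P)$. The object of a free output is in $\fn(P)$, and that of a bound output is not.
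\item If $\alpha=xy$, then $P$ has a transition labelled $xy'$ for every name $y'$.
\end{enumerate}
\end{property}

In particular, an object outside $\fn(P)$ can be \emph{renamed} to any other name outside $\fn(P)$, by applying a transposition to the transition.

\begin{property}[Bisimilarity]\label{p:bisim}
The relation $\sim$ is an equivalence and a bisimulation, and it is preserved by permutations, parallel composition, and restriction. Modulo $\sim$:
\begin{enumerate}
\item parallel composition is associative and commutative, with unit $\nil$;
\item restrictions commute, and if $z\notin\fn(Q)$ then $\nu z\,Q\sim Q$ and $\nu z\,(P\mid Q)\sim\nu z\,P\mid Q$;
\item $P\sim\nil$ if and only if $P$ is dead.
\end{enumerate}
\end{property}

\paragraph{Enabled Names.}
A name is \emph{enabled} in $P$ if it is the subject of a transition of $P$. Since the objects of inputs and bound outputs can be changed, the rules give the following.

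\begin{property}[Enabled names]\label{p:enabled}\leavevmode
\begin{enumerate}
\item Bisimilar processes have the same enabled names, and one has a $\tau$-transition if and only if the other does.
\item The names enabled in $\nu z\,P$ are those enabled in $P$, except $z$. The process $\nu z\,P$ has a $\tau$-transition if and only if $P$ does.
\item The names enabled in $P\mid Q$ are those enabled in $P$ or in $Q$. The process $P\mid Q$ has a $\tau$-transition if $P$ or $Q$ does. Otherwise it has one only if some name is enabled in both.
\end{enumerate}
\end{property}

The routine proof of the next lemma is in Appendix~\ref{app:proofs}.

\begin{lemma}[Closure]\label{l:closure}
Normed processes are closed under $\sim$ and parallel composition. Subnormed processes are closed under $\sim$, and $P\mid Q$ is subnormed if and only if both $P$ and $Q$ are.
\end{lemma}

\section{Decomposing by Local Steps}\label{sec:abstract}

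Nothing in this section is specific to processes.

\paragraph{Monoids with Footprints.}
A \emph{monoid with footprints} is a set $\mathcal M$ with an element $1$, a finite set $\fp(p)$ for each $p\in\mathcal M$, and a partial product. We write $p\sep q$, and say that $p$ and $q$ are \emph{separated}, if $\fp(p)\cap\fp(q)=\emptyset$. The product $pq$ is defined exactly when $p\sep q$. It is associative and commutative with unit $1$, and
\[
\fp(1)=\emptyset, \qquad \fp(pq)=\fp(p)\cup\fp(q).
\]
A finite multiset $A$ whose members, counted with multiplicity, are pairwise separated thus has a product $\prod A$. An element $p\neq1$ is \emph{indecomposable} if $p=qr$ implies $q=1$ or $r=1$. A \emph{decomposition} of $p$ is a finite multiset of pairwise separated indecomposable elements with product $p$.

\paragraph{A Test for Unique Decomposition.}
A relation $\red$ on $\mathcal M$ is a \emph{local reduction} if it satisfies three conditions.
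\begin{description}
\item[Termination.] There is no infinite sequence $p_0\red p_1\red\cdots$.
\item[Progress.] If $p\neq1$ and $p\sep q$, then $p\red p'$ for some $p'$ with $p'\sep q$.
\item[Locality.] If $p\sep q$, then $pq\red r$ holds if and only if
\[
r=p'q \text{ for some } p\red p' \text{ with } p'\sep q,
\quad\text{or}\quad
r=pq' \text{ for some } q\red q' \text{ with } p\sep q'.
\]
\end{description}
A step may enlarge a footprint, so that some steps of $p$ may be unavailable in $pq$. Progress asks only that one of them remain available.

Fix a local reduction and write $q<p$ for $p\red^+q$. By Termination, $<$ is a well-founded strict partial order.

\begin{lemma}[Factors are reducts]\label{l:factors}
If $p\sep q$ and $q\neq1$, then $p<pq$.
\end{lemma}
\begin{proof}
By well-founded induction on $q$. Progress gives $q\red q'$ with $p\sep q'$, and Locality gives $pq\red pq'$. Either $q'=1$ and $pq'=p$, or $p<pq'$ by the induction hypothesis.
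\end{proof}

Hence removing a member from a decomposition strictly decreases its product. Also $1<q$ for every $q\neq1$, so $1$ has no steps and no non-empty decomposition.

\begin{theorem}[Unique decomposition, abstractly]\label{thm:abstract}
If a monoid with footprints has a local reduction, then each of its elements has exactly one decomposition.
\end{theorem}
\begin{proof}
Existence is by well-founded induction. If $p$ is neither $1$ nor indecomposable, then $p=qr$ with $q,r\neq 1$. Both $q$ and $r$ are smaller than $p$ by Lemma~\ref{l:factors}, and we join their decompositions.

For uniqueness, let $p$ be minimal with two decompositions $A\neq B$. Each $r<p$ has a unique decomposition $\partial r$. We view multisets as integer vectors indexed by the indecomposable elements, and put $\delta:=A-B$. Neither of $A$ and $B$ contains the other, since otherwise $p<p$. So $\delta$ has both a positive and a negative entry.

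For a member $c$ of $A$ or of $B$, define
\[
V(c):=\{\,\partial c'-c \;:\; c\red c' \text{ and } \fp(c')\cap(\fp(p)\setminus\fp(c))=\emptyset\,\}.
\]
This makes sense because $c'<c\le p$. All members of $\partial c'$ are strictly below $c$. The set $\fp(p)\setminus\fp(c)$ is the footprint of the remaining factors, whether $c$ is regarded as a member of $A$ or of $B$. In particular, $V(c)\neq\emptyset$ by Progress.

Let $V_A$ and $V_B$ be the unions of the sets $V(c)$ over $c\in A$ and over $c\in B$. By iterating Locality, the steps of $p$ are exactly the steps of one factor that keep it separated from the others. Therefore
\[
A+V_A=\{\partial r : p\red r\}=B+V_B,
\qquad\text{that is,}\qquad
V_B=V_A+\delta. \tag{$*$}
\]

\begin{itemize}
\item \textbf{$A$ and $B$ have no common member.}
Suppose $c$ is one, and pick $v\in V(c)\subseteq V_A\cap V_B$. Every vector in $V_A\cup V_B$ has all its entries $\ge-1$, while $\delta$ has entries of both signs. So there are a least integer $i$ and a greatest integer $j$ such that $v+i\delta$ and $v+j\delta$ are in $V_A\cup V_B$. By $(*)$ we have $v-\delta\in V_A$ and $v+\delta\in V_B$, so $j-i\ge2$.

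By $(*)$ and the choice of $i$, the vector $v+i\delta$ is not in $V_B$. Hence it equals $\partial a'-a$ for a step $a\red a'$, where $a$ is in $A$ but not in $B$. Likewise $v+j\delta=\partial b'-b$ for a step $b\red b'$, where $b$ is in $B$ but not in $A$. Then $a\neq b$ and
\[
(j-i)\,\delta=a-\partial a'-b+\partial b'.
\]
If $a\not<b$, the entry of the right-hand side at $a$ is $1$. Otherwise $b\not<a$, and its entry at $b$ is $-1$. Both contradict $j-i\ge2$.

\item \textbf{One of $A$ and $B$ is a singleton.}
Let $d$ be maximal among the members of $A$ and $B$, say $d\in A$. By the previous point, $\delta(d)=A(d)\ge1$. Take any $a\in A$ and any $\partial a'-a\in V(a)$. By $(*)$ there are $b\in B$ and a step $b\red b'$ with
\[
\delta=a-\partial a'-b+\partial b'.
\]
We have $d\neq b$, and by maximality $d$ occurs in neither $\partial a'$ nor $\partial b'$. Comparing the entries at $d$ gives $a=d$ and $A(d)=1$. Since $a$ was arbitrary, $A=\{d\}$.
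\end{itemize}
So $p=d$ is indecomposable. As a non-empty decomposition never has product $1$, this forces $B=\{d\}=A$, a contradiction.
\end{proof}

\section{A Norm that Survives Extrusion}\label{sec:norm}

In this section we fix a finite set $X$ of \emph{public} names, and call all other names \emph{local}. We write
\[
\loc(P):=\fn(P)\setminus X, \qquad \loc(\alpha):=\nm(\alpha)\setminus X .
\]
In the application, $X$ contains the free names of the processes to be decomposed, and the local names are those acquired during an execution. A process is \emph{quiet} if it has no $\tau$-transition and no enabled public name.

\paragraph{Issues.}
Quietness accounts for the example in the introduction. The process $a(x).{!\bar xa}$ never becomes dead, but it becomes quiet when it receives a local name. Measuring the distance to a quiet process raises two further difficulties, however.

\begin{example}\label{ex:issues}
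Let $a$ be public and $z$ be local.
\begin{enumerate}
\item \emph{Sharing breaks additivity.} Both $\bar za$ and $z(x)$ are quiet, but $\bar za\mid z(x)$ is not. Components that share no local name may come to share one, by a communication or by a single input:
\[
\bar za\mid a(y).y(x)\;\tr{az}\;\bar za\mid z(x).
\]
\item \emph{Quiet processes are not units.} The process $\bar za$ is at distance $0$ from a quiet process, yet it is not bisimilar to $\nil$.
\end{enumerate}
\end{example}
The weights below deal with the first difficulty. The second is dealt with in Sect.~\ref{sec:pi}.

\paragraph{Weights and Norm.}
For a set $H$ of local names, the \emph{weight} of an action is
\[
w_H(\alpha):=
\begin{cases}
4 & \text{if } \alpha=\tau,\\
2 & \text{if } \alpha \text{ is an input whose object is in } H,\\
1 & \text{otherwise.}
\end{cases}
\]
The two relevant inequalities are $2>1$ and $4>1+2$. Receiving a known local name costs more than receiving a fresh one, and a $\tau$ costs more than an output and an input together.

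A transition is \emph{admissible} if $\bn(\alpha)\cap X=\emptyset$, where $\alpha$ is its label. The \emph{cost} of a sequence $P_0\tr{\alpha_1}P_1\cdots\tr{\alpha_n}P_n$ of admissible transitions is $\sum_{i=1}^n w_{\loc(P_{i-1})}(\alpha_i)$. The \emph{norm} $\norm P\in\mathbb N\cup\{\infty\}$ is the least cost of such a sequence from $P$ to a quiet process, and is $\infty$ if there is none.

Thus $\norm P=0$ exactly when $P$ is quiet, and permutations of local names preserve the norm. Since $w_H$ is monotone in $H$, every admissible transition $P\tr{\alpha}P'$ satisfies
\begin{equation}\label{eq:step}
\norm P\le w_H(\alpha)+\norm{P'} \qquad\text{for all } H\supseteq\loc(P).
\end{equation}

\begin{lemma}[Fresh optimal step]\label{l:fresh}
Let $0<\norm P<\infty$ and let $F$ be a finite set of local names. There is a transition $P\tr{\alpha}P'$ such that
\[
\norm P=w_{\loc(P)}(\alpha)+\norm{P'},
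\qquad
\loc(\alpha)\cap F\subseteq\loc(P),
\qquad
\bn(\alpha)\cap(X\cup F)=\emptyset .
\]
\end{lemma}
\begin{proof}
Take the first transition of a sequence of least cost. Only its object can lie outside $\fn(P)$. If the object is local and outside $\fn(P)$, as is always the case for an admissible bound output, rename it to a local name outside $\fn(P)\cup F$. This changes neither the weight nor the norm of the target.
\end{proof}

\paragraph{Invariance.}
The cost of a transition depends on the syntactic set $\loc(P)$, which bisimilarity does not preserve. The norm is nevertheless a behavioural quantity.

\begin{lemma}[Invariance]\label{l:inv}
If $P\sim Q$ then $\norm P=\norm Q$.
\end{lemma}
\begin{proof}
By symmetry it suffices to prove $\norm Q\le\norm P$ when $\norm P$ is finite. We use induction on $\norm P$. If $P$ is quiet then so is $Q$, by Property~\ref{p:enabled}. Otherwise take $P\tr{\alpha}P'$ from Lemma~\ref{l:fresh} with $F=\loc(Q)$. It is matched by an admissible transition $Q\tr{\alpha}Q'$ with $P'\sim Q'$. If the object of $\alpha$ is in $\loc(Q)$ then it is in $\loc(P)$, so $w_{\loc(Q)}(\alpha)\le w_{\loc(P)}(\alpha)$. By \eqref{eq:step} and the induction hypothesis,
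\[
\norm Q\le w_{\loc(Q)}(\alpha)+\norm{Q'}\le w_{\loc(P)}(\alpha)+\norm{P'}=\norm P. \qedhere
\]
\end{proof}

\paragraph{Restriction and Parallel Composition.}
We now compare the norm of a compound process with the norms of its parts.

\begin{lemma}[Restriction]\label{l:res}
If $z$ is local then $\norm P\le\norm{\nu z\,P}$.
\end{lemma}
\begin{proof}
By induction on $\norm{\nu z\,P}$, which we may assume finite. If $\nu z\,P$ is quiet then so is $P$, by Property~\ref{p:enabled}, because $z$ is local. Otherwise take $\nu z\,P\tr{\alpha}R$ from Lemma~\ref{l:fresh} with $F=\{z\}$, so that $z\notin\nm(\alpha)$. There are two cases for its last rule.
\begin{itemize}
\item \textsc{Res}. Undoing any $\alpha$-conversion by a transposition, we get $P\tr{\alpha}P'$ with $R=\nu z\,P'$. As $z\notin\nm(\alpha)$, the action has the same weight $w$ for $P$ and for $\nu z\,P$. By the induction hypothesis, $\norm P\le w+\norm{P'}\le w+\norm R=\norm{\nu z\,P}$.
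\item \textsc{Open}. Then $\alpha=\bar x(z')$ with $z'$ local, and $P\theta\tr{\bar xz'}R$, where $\theta$ swaps $z$ and $z'$. So $\norm P=\norm{P\theta}\le1+\norm R=\norm{\nu z\,P}$.\qedhere
\end{itemize}
\end{proof}

A \emph{communication} of $P\mid Q$ is a transition whose last rule is \textsc{Comm} or \textsc{Close}.

\begin{lemma}[Splitting a communication]\label{l:comm}
If $P\mid Q\tr{\tau}R$ is a communication, then there are $P'$ and $Q'$ such that
\[
\norm P+\norm Q\le3+\norm{P'}+\norm{Q'}
\qquad\text{and}\qquad
\norm{P'\mid Q'}\le\norm R .
\]
\end{lemma}
\begin{proof}
Let $P'$ and $Q'$ be the targets of the two premises. For \textsc{Close}, the transmitted name $z$ is not in $\fn(P\mid Q)$, so by renaming it in both premises we may take it local. Both premises are then admissible. One is an output, of weight $1$, and the other is an input, of weight at most $2$. So \eqref{eq:step} gives the first inequality. The process $R$ is $P'\mid Q'$ or $\nu z\,(P'\mid Q')$, and the second inequality follows from Lemma~\ref{l:res}.
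\end{proof}

\begin{proposition}[Norm of a composition]\label{prop:add}\leavevmode
\begin{enumerate}
\item \emph{Superadditivity}: $\norm P+\norm Q\le\norm{P\mid Q}$ for all $P$ and $Q$.
\item \emph{Additivity}: if $\loc(P)\cap\loc(Q)=\emptyset$ then $\norm P+\norm Q=\norm{P\mid Q}$.
\end{enumerate}
\end{proposition}
\begin{proof}\leavevmode
\begin{enumerate}
\item By induction on $\norm{P\mid Q}$, assumed finite. If $P\mid Q$ is quiet then so are $P$ and $Q$. Otherwise let $P\mid Q\tr{\alpha}R$ be admissible with $\norm{P\mid Q}=w_H(\alpha)+\norm R$, where $H=\loc(P\mid Q)$.

If the last rule is \textsc{Par}, say $P\tr{\alpha}P'$ and $R=P'\mid Q$, then \eqref{eq:step} and the induction hypothesis give
\[
\norm P+\norm Q\le w_H(\alpha)+\norm{P'}+\norm Q\le w_H(\alpha)+\norm R .
\]
If the transition is a communication, take $P'$ and $Q'$ from Lemma~\ref{l:comm}. The induction hypothesis applies to them, since $\norm{P'\mid Q'}\le\norm R<\norm{P\mid Q}$. It gives $\norm P+\norm Q\le3+\norm R<\norm{P\mid Q}$.

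\item We prove $\norm{P\mid Q}\le\norm P+\norm Q$ by induction on the right-hand side, assumed finite. If $P$ and $Q$ are quiet, their enabled names lie in the disjoint sets $\loc(P)$ and $\loc(Q)$. Then $P\mid Q$ is quiet by Property~\ref{p:enabled}.

Otherwise, say $\norm P>0$, take $P\tr{\alpha}P'$ from Lemma~\ref{l:fresh} with $F=\loc(Q)$. Then $\loc(\alpha)\cap\loc(Q)=\emptyset$. So $P\mid Q\tr{\alpha}P'\mid Q$ is an admissible transition of the same weight, and $\loc(P')\cap\loc(Q)=\emptyset$. We conclude by \eqref{eq:step} and the induction hypothesis.\qedhere
\end{enumerate}
\end{proof}

Together with Lemma~\ref{l:comm}, superadditivity gives
\begin{equation}\label{eq:comm}
\norm P+\norm Q\le3+\norm R \qquad\text{for every communication } P\mid Q\tr{\tau}R .
\end{equation}

\paragraph{Processes of Finite Norm.}
The new norm is finite on the class we are interested in.

\begin{proposition}[Subnormed processes]\label{prop:finite}\leavevmode
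\begin{enumerate}
\item If $P$ is subnormed then $\norm P<\infty$, whatever the finite set $X$.
\item If $\fn(P)\subseteq X$ and $\norm P<\infty$, then $P$ is subnormed.
\end{enumerate}
\end{proposition}
\begin{proof}[Proof of point 1]
By superadditivity it is enough to treat a normed $P$. We use induction on the length $n$ of a sequence of transitions from $P$ to a dead process. Dead processes are quiet. If $n>0$ and the first transition is a bound output, we make its object local by applying to the whole sequence a transposition that fixes $P$. The first transition is now admissible, and its target has finite norm by the induction hypothesis.
\end{proof}

Point 2 gives an intrinsic description of the subnormed processes. It is not needed for the main theorem, and is proved in Appendix~\ref{app:proofs}.

\section{The $\pi$-Calculus: Unique Decomposition}\label{sec:pi}

We keep the set $X$ fixed until the proof of Theorem~\ref{thm:main}.

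\paragraph{Configurations.}
A \emph{configuration} $\cfg HP$ consists of a finite set $H$ of local names and a process $P$ with $\loc(P)\subseteq H$ and $\norm P<\infty$. We identify two configurations $\cfg HP$ and $\cfg HQ$ when $P\sim Q$. Put
\[
1:=\cfg\emptyset\nil, \qquad
\fp\cfg HP:=H, \qquad
\cfg HP\,\cfg KQ:=\cfg{H\cup K}{P\mid Q} \quad\text{if } H\cap K=\emptyset .
\]
The product has finite norm by additivity. By Property~\ref{p:bisim}, configurations form a monoid with footprints $\mathcal M_X$.

\paragraph{Optimal Steps.}
The relation $\red$ on $\mathcal M_X$ has two kinds of steps.
\begin{description}
\item[Move.] $\cfg HP\red\cfg{H\cup\loc(\alpha)}{P'}$ if $P\tr{\alpha}P'$ with $\bn(\alpha)\cap(X\cup H)=\emptyset$ and
\[
\norm P=w_H(\alpha)+\norm{P'} .
\]
\item[Hide.] $\cfg HP\red\cfg{H\setminus\{y\}}{\nu y\,P}$ if $y\in H$ and $\norm{\nu y\,P}=\norm P$.
\end{description}
Hiding disposes of the quiet residues of Example~\ref{ex:issues}.2.

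The steps of a configuration do not depend on its representative. Indeed, let $\cfg HP=\cfg HQ$. Since $\fn(Q)\subseteq X\cup H$, the transition underlying a move of $P$ is matched by $Q$, with the same label and a bisimilar target. Also $\nu y\,P\sim\nu y\,Q$. In both cases the condition on norms carries over by Lemma~\ref{l:inv}.

\begin{proposition}[Testing unique decomposition]\label{prop:test}
The relation $\red$ is a local reduction on $\mathcal M_X$.
\end{proposition}
\begin{proof}
We check the three conditions. Throughout, $p=\cfg HP$ and $q=\cfg KQ$ with $H\cap K=\emptyset$.
\begin{enumerate}
\item \emph{Termination.} A move decreases $\norm P$. A hiding step preserves $\norm P$ and decreases $|H|$.

\item \emph{Progress.} Let $p\neq1$. If $\norm P>0$, take $P\tr{\alpha}P'$ from Lemma~\ref{l:fresh} with $F=H\cup K$. Then $w_H(\alpha)=w_{\loc(P)}(\alpha)$ and $\loc(\alpha)\cap K=\emptyset$. So this transition is a move of $p$, and its target is separated from $q$.

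If $P$ is quiet, then $H\neq\emptyset$. Otherwise all free names of $P$ would be public, so $P$ would be dead and $p=1$. For any $y\in H$ the process $\nu y\,P$ is quiet. Hiding $y$ is therefore a step, and its target is separated from $q$.

\item \emph{Locality, from the parts to the whole.} Let $p\red p'$ with $p'\sep q$.

If the step is a move $P\tr{\alpha}P'$, then $\loc(\alpha)\cap K=\emptyset$. Hence $\bn(\alpha)$ avoids $X\cup H\cup K$, rule \textsc{Par} gives $P\mid Q\tr{\alpha}P'\mid Q$, and $w_{H\cup K}(\alpha)=w_H(\alpha)$. Using additivity twice,
\[
\norm{P\mid Q}=w_H(\alpha)+\norm{P'}+\norm Q=w_{H\cup K}(\alpha)+\norm{P'\mid Q}.
\]
So $pq\red p'q$.

For hiding, let $y\in H$. Then $y\notin\fn(Q)$, so $\nu y\,(P\mid Q)\sim\nu y\,P\mid Q$. By invariance and additivity,
\begin{equation}\label{eq:hide}
\norm{\nu y\,(P\mid Q)}=\norm{P\mid Q}
\quad\text{if and only if}\quad
\norm{\nu y\,P}=\norm P .
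\end{equation}
So if $p\red p'$ hides $y$, then $pq\red p'q$ by hiding $y$.

\item \emph{Locality, from the whole to the parts.} Let $pq\red r$. If the step hides a name $y$, say $y\in H$, we conclude by \eqref{eq:hide}. Otherwise it is a move $P\mid Q\tr{\alpha}R$, and by additivity
\begin{equation}\label{eq:opt}
\norm P+\norm Q=w_{H\cup K}(\alpha)+\norm R .
\end{equation}
The transition is not a communication, because $\tau$ has weight $4$ and \eqref{eq:opt} would contradict \eqref{eq:comm}. So its last rule is \textsc{Par}, say with $P\tr{\alpha}P'$ and $R=P'\mid Q$. By \eqref{eq:step} and superadditivity,
\[
\norm P+\norm Q
\;\le\; w_H(\alpha)+\norm{P'}+\norm Q
\;\le\; w_H(\alpha)+\norm R
\;\le\; w_{H\cup K}(\alpha)+\norm R .
\]
By \eqref{eq:opt}, all three inequalities are equalities.

The first equality says that $p\red p':=\cfg{H\cup\loc(\alpha)}{P'}$. The third says that $\alpha$ is not an input with object in $K$. No other name of $\alpha$ is in $K$ either: a subject or the object of a free output lies in $\fn(P)\subseteq X\cup H$, and a bound object avoids $K$ by the definition of a move. Hence $p'\sep q$ and $r=p'q$.\qedhere
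\end{enumerate}
\end{proof}

\paragraph{Back to Processes.}
In the next statement, indecomposability is meant among \emph{all} processes, as defined in the introduction.

\begin{theorem}[Unique parallel decomposition]\label{thm:main}
Every subnormed process of the $\pi$-calculus, and in particular every normed process, is strongly bisimilar to a finite parallel composition of indecomposable processes. These are unique up to order and strong bisimilarity.
\end{theorem}
\begin{proof}
Let $P$ be subnormed.
\begin{itemize}
\item \textbf{Existence.} Take $X=\fn(P)$. By Proposition~\ref{prop:finite}.1, $\norm P$ is finite. Suppose $P\sim P_1\mid\cdots\mid P_n$ with no $P_i$ dead. Such an expression exists, with $n=0$ or $n=1$. Each $P_i$ has a $\tau$-transition or an enabled name. A name enabled in $P_i$ is enabled in $P$, and so it is public. Thus no $P_i$ is quiet, and invariance and superadditivity give $n\le\norm P$. We may therefore choose $n$ maximal, and then every $P_i$ is indecomposable.

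\item \textbf{Uniqueness.} Let $P_1\mid\cdots\mid P_n\sim P\sim Q_1\mid\cdots\mid Q_m$ with all $P_i$ and $Q_j$ indecomposable. Now let $X$ consist of the free names of all these processes. They are subnormed by Lemma~\ref{l:closure}, so they have finite norms and define configurations with empty footprint.

Each $\cfg\emptyset{P_i}$ is indecomposable in $\mathcal M_X$. Indeed, it differs from $1$. If it is a product of two configurations, both have empty footprint and one of the two processes is bisimilar to $\nil$, so that configuration is $1$. The same holds for each $\cfg\emptyset{Q_j}$. We thus have two decompositions of $\cfg\emptyset P$, and they coincide by Proposition~\ref{prop:test} and Theorem~\ref{thm:abstract}.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}[Cancellation and roots]
Modulo $\sim$, the subnormed processes form a free commutative monoid. If $P$ and $R$ are subnormed and $Q$ is any process, then:
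\begin{enumerate}
\item $P\mid R\sim Q\mid R$ implies $P\sim Q$;
\item $P^n\sim Q^n$ implies $P\sim Q$, where $n\ge1$ and $P^n$ is the composition of $n$ copies of $P$.
\end{enumerate}
\end{corollary}
\begin{proof}
Freeness is Theorem~\ref{thm:main} together with Lemma~\ref{l:closure}. By the same lemma, each hypothesis implies that $Q$ is subnormed. Both laws hold in every free commutative monoid.
\end{proof}

\begin{remark}[Variants]
About $\sim$, the proof uses only Property~\ref{p:bisim}. Strong \emph{late} bisimilarity has that property too, so the theorem also holds modulo late bisimilarity. About the calculus, the proof uses only Property~\ref{p:trans} and the rules for parallel composition and restriction. So it is unaffected by adding mismatch or parametric recursive definitions.
\end{remark}

\section{Two Counter-Examples}\label{sec:counter}

Both examples use a simple criterion for indecomposability.

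\begin{lemma}[One-shot processes]\label{l:oneshot}
Suppose that $P$ is not dead, that all its transitions are outputs with the same subject $a$, and that none of their targets has an output with subject $a$. Then $P$ is indecomposable. The same holds with inputs in place of outputs.
\end{lemma}
\begin{proof}
Let $P\sim Q\mid R$ with neither $Q$ nor $R$ dead. Choose a transition of each, with bound objects fresh. Both are transitions of $Q\mid R$, so they are outputs on $a$. The process $Q\mid R$ can perform them one after the other, whereas $P$ cannot. The case of inputs is the same.
\end{proof}

\paragraph{Normed Components.}
By Lemma~\ref{l:closure}, the normed processes modulo $\sim$ form a monoid $\mathcal N$ of their own. One could ask for unique decomposition inside $\mathcal N$, where a process counts as indecomposable if it is not dead and is not a composition of two \emph{normed} processes that are not dead.

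\begin{proposition}\label{prop:normedonly}
Some element of $\mathcal N$ is a product of two indecomposable elements of $\mathcal N$, and also a product of three.
\end{proposition}
\begin{proof}
We symmetrize the example of Lee and Luttik. Let
\[
S:=\nu z\,\bar az, \qquad
T:=a(x), \qquad
U:=\nu z\,\bar az.{!\bar za}, \qquad
V:=a(x).{!\bar xa}.
\]
All four are indecomposable by Lemma~\ref{l:oneshot}. The processes $S$ and $T$ are normed, while $U$ and $V$ are not. Each of $S\mid V$, $U\mid T$, and $U\mid V$ is normed, since rule \textsc{Close} leads to a dead process.

By Theorem~\ref{thm:main}, each of these three compositions splits into two non-dead processes only in the displayed way, and that splitting involves $U$ or $V$. So all three are indecomposable in $\mathcal N$, as are $S$ and $T$. Finally,
\[
(S\mid V)\mid(U\mid T)\;\sim\;S\mid T\mid(U\mid V). \qedhere
\]
\end{proof}

\paragraph{Full Bisimilarity.}
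Strong bisimilarity is not preserved by input prefixes. The associated congruence is \emph{strong full bisimilarity}: $P\simc Q$ if $P\sigma\sim Q\sigma$ for every substitution $\sigma$ of names for names. We use the standard fact that, in the calculus of Sect.~\ref{sec:prelim}, if a process has a transition then so does each of its substitution instances \cite[Sect.~1.4]{SW01}.

\begin{proposition}\label{prop:full}
Modulo $\simc$, some finite process has two different decompositions. It can be written without restriction and replication, and either without choice or without matching.
\end{proposition}
\begin{proof}
Let $x\neq y$, and let $(A_1,A_2)$ be either of the pairs
\[
\bigl([x{=}y]\tau,\ \ \nil\bigr)
\qquad\text{and}\qquad
\bigl(\bar xx\mid y(z),\ \ \bar xx.y(z)+y(z).\bar xx\bigr).
\]
If $x\sigma\neq y\sigma$, then $A_1\sigma\sim A_2\sigma$. If $x\sigma=y\sigma$, then $A_1\sigma$ has a $\tau$-transition and $A_2\sigma$ has none. Put $C_i:=\bar xx.\tau.A_i$ and $D_i:=\bar yy.\tau.A_i$. Then
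\[
C_1\mid D_2\;\simc\;C_2\mid D_1 .
\]
Indeed, if $x\sigma\neq y\sigma$ then $C_1\sigma\sim C_2\sigma$ and $D_1\sigma\sim D_2\sigma$. If $x\sigma=y\sigma$ then $C_i\sigma=D_i\sigma$, and the two sides differ only in the order of their components. Moreover $C_1\not\simc C_2$, as one sees by identifying $x$ and $y$, and $C_1\not\simc D_1$, because their first actions differ.

It remains to show that each $E\in\{C_1,C_2,D_1,D_2\}$ is indecomposable modulo $\simc$. Suppose $E\simc Q\mid R$ with $Q\not\simc\nil$ and $R\not\simc\nil$. Let $\kappa$ send all free names of $E$, $Q$, and $R$ to $x$. Some instance $Q\sigma$ is not dead, and $Q\kappa$ is an instance of $Q\sigma$, so $Q\kappa$ is not dead. Likewise $R\kappa$ is not dead. But $E\kappa\sim Q\kappa\mid R\kappa$, and $E\kappa$ is indecomposable by Lemma~\ref{l:oneshot}, a contradiction.
\end{proof}

\section{Conclusions and Discussions}

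\paragraph{Summary.}
Unique parallel decomposition extends from finite to normed processes of the $\pi$-calculus. Scope extrusion does change the picture, since a process may owe its termination to a partner that keeps one of its channels private. The class that is closed under taking components is that of the subnormed processes, and it forms a free commutative monoid.

\paragraph{Pricing Interactions.}
With the classical weights, a communication costs as much as its two halves, so it can occur on an optimal execution. We make it cost strictly more, and we treat in the same way an input that would reveal the local name of one component to another. The interaction between components is then controlled by the single chain of inequalities at the end of the proof of Proposition~\ref{prop:test}. Choice, matching, and replication need no separate treatment.

\paragraph{What Is Not Covered.}
We make no claim about weak bisimilarity, where normedness does not suffice even without name passing \cite{Luttik16}. We also do not treat the applied $\pi$-calculus of \cite{DELL16}, whose processes carry active substitutions that must be decomposed as well. It would be interesting to know whether they can be accommodated in the footprints.

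\appendix
\section{Appendix: Omitted Proofs}\label{app:proofs}

\subsection{Closure Properties (Sect.~\ref{sec:prelim})}

\begin{proof}[Proof of Lemma~\ref{l:closure}]
For a normed $P$, let $\ell(P)$ be the least number of transitions leading to a dead process. Permutations preserve $\ell$. So if $\ell(P)>0$, then for any process $Q$ there is a transition $P\tr{\alpha}P'$ with $\ell(P')<\ell(P)$ and $\bn(\alpha)\cap\fn(Q)=\emptyset$.

Let $P$ be normed and $P\sim Q$. If $P$ is dead then so is $Q$. Otherwise $Q$ matches such a transition, and $Q$ is normed by induction on $\ell(P)$.

Let $P$ and $Q$ be normed. If both are dead then so is $P\mid Q$. Otherwise such a transition of one of them lifts to $P\mid Q$ by \textsc{Par}, and $P\mid Q$ is normed by induction on $\ell(P)+\ell(Q)$.

For subnormed processes, closure under $\sim$ follows because $\sim$ is preserved by parallel composition. If $(P\mid Q)\mid R$ is normed, then so are $P\mid(Q\mid R)$ and $Q\mid(P\mid R)$. Conversely, if $P\mid P'$ and $Q\mid Q'$ are normed, then so is $(P\mid Q)\mid(P'\mid Q')$.
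\end{proof}

\subsection{Subnormed Processes (Sect.~\ref{sec:norm})}

\begin{proof}[Proof of Proposition~\ref{prop:finite}.2]
Write $[R]$ for the process obtained from $R$ by restricting all names in $\loc(R)$. By Property~\ref{p:bisim}, the order of the restrictions does not matter modulo $\sim$, and neither do additional restrictions of local names. We claim that if $\norm P<\infty$ then $[P\mid Q]$ is normed for some $Q$. The proof is by induction on $\norm P$.

If $P$ is quiet, then $[P\mid\nil]$ is dead by Property~\ref{p:enabled}. Otherwise take an admissible transition $P\tr{\alpha}P'$ with $\norm{P'}<\norm P$, and let $Q'$ be given by the induction hypothesis for $P'$. Define
\[
Q:=
\begin{cases}
Q' & \text{if } \alpha=\tau,\\
\bar xy.Q' & \text{if } \alpha=xy,\\
x(u).Q' & \text{if } \alpha=\bar xy, \text{ where } u\notin\fn(Q'),\\
x(z).Q' & \text{if } \alpha=\bar x(z).
\end{cases}
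\]
Then $P\mid Q\tr{\tau}R$, where $R=P'\mid Q'$ in the first three cases, and $R=\nu z\,(P'\mid Q')$ with $z$ local in the last. Since $\loc(R)\subseteq\loc(P\mid Q)$, rule \textsc{Res} gives a $\tau$-transition from $[P\mid Q]$ to a process bisimilar to $[P'\mid Q']$. That process is normed by Lemma~\ref{l:closure}, which proves the claim.

If $\fn(P)\subseteq X$, then $[P\mid Q]\sim P\mid[Q]$, and so $P$ is subnormed.
\end{proof}

\end{document}
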